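\documentclass[runningheads,a4paper,envcountsect,envcountsame]{llncs}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fontawesome}
\usepackage{mathpartir}
\usepackage{stmaryrd}

\renewcommand{\Box}{\square}
\newcommand{\Dia}{\blacklozenge}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\defeq}{\triangleq}
\newcommand{\den}[1]{\llbracket#1\rrbracket}
\newcommand{\lock}{\mbox{\faUnlock}}
\newcommand{\open}{\mathsf{open}}
\newcommand{\shut}{\mathsf{shut}}
\newcommand{\dia}{\mathsf{dia}}
\newcommand{\letd}[3]{\mathsf{let\,dia}\,#1\,\mathsf{be}\,#2\,\mathsf{in}\,#3}
\newcommand{\id}{\mathit{id}}
\newcommand{\up}[2]{#1{\uparrow}#2}
\newcommand{\str}[2]{[#1\sqsubseteq#2]}
\newcommand{\wk}[2]{[#1\supseteq#2]}

\begin{document}

\mainmatter

\title{Coherence for Fitch-Style Calculi\\ via Joins of Contexts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Coherence via Joins of Contexts}
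\authorrunning{Coherence via Joins of Contexts}
\institute{}

\maketitle

\begin{abstract}
In Clouston's Fitch-style lambda calculus for intuitionistic S4 a term may have many
typing derivations. His coherence theorem says that they all denote the same arrow when
necessity is an idempotent comonad with a left adjoint. We give a shorter proof. The
subcontexts of a context form a lattice, and one induction on terms shows that the
denotations of any two derivations factor through a single arrow out of the join of their
contexts. No derivation is transformed, and idempotence enters only in one short lemma
that does not mention terms. The proof extends to the left adjoint as a type-former, and
a variant gives coherence for intuitionistic R.
\end{abstract}


\section{Introduction}

Fitch-style modal lambda calculi, which go back to Borghuis~\cite{Borghuis} and to
Martini and Masini~\cite{Martini}, mark the subordinate proofs of modal natural deduction
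by placing \emph{locks} in the context. Clouston~\cite{Clouston} gave them categorical
semantics by reading a lock as a left adjoint $\Dia$ of the necessity modality $\Box$.
His calculus for intuitionistic S4 has a very economical elimination rule: a term of type
$\Box A$ typed in any prefix of the context may be opened, and the resulting term does
not say which prefix was used. Denotations, however, are assigned to derivations. To
obtain a semantics of terms one needs his \emph{coherence}
theorem~\cite[Theorem 4.8]{Clouston}, that the choice of derivation is immaterial when
$\Box$ is idempotent.

The obstacle to a direct induction is that two derivations of one sequent soon cease to
share a context. If they choose different prefixes and then pass under an abstraction,
they may reach the contexts $x:A,y:B$ and $x:A,\lock,y:B$. Clouston brings the contexts
back together by strengthening one of the derivations, and most of his proof is spent
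tracking the effect of this on denotations.

We instead let the contexts differ. Both are subcontexts of the list of all variables and
locks bound on the way down to the current subterm. They therefore have a \emph{join},
consisting of the variables that lie in both and the locks that lie in either, and each
maps to the join by projections and units of the monad $\Dia$. Our induction hypothesis is
that the two denotations factor through one arrow out of the join. When the contexts
coincide, this says that the denotations are equal.

In Section~\ref{sec:S4} we recall the calculus and its models and prove coherence, first
for $\Box$ and then with $\Dia$ as a type-former. In Section~\ref{sec:IR} we adapt the
argument to Intuitionistic R. In Section~\ref{sec:related} we compare the proof with
earlier work. The appendix shows that type annotations on abstractions may be omitted.
We take definitions from~\cite{Clouston}, but none of its results.


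\section{Intuitionistic S4}\label{sec:S4}

\subsection{Type System}

Types are built from base types by $1$, $\times$, $\to$ and $\Box$. A context is a list
whose \emph{entries} are typed variables $x:A$, with distinct names, and locks $\lock$.
Figure~\ref{fig:typing} gives the typing rules, apart from the usual ones for
$\langle\rangle$, $\langle t,u\rangle$ and $\pi_i\,t$. Terms are identified up to renaming
of bound variables.

\begin{figure}[t]
\begin{mathpar}
  \inferrule*[right=$\lock\notin\Xi$]{ }{\Gamma,x:A,\Xi\vdash x:A}
  \and
  \inferrule*{\Gamma,x:A\vdash t:B}{\Gamma\vdash\lambda x^A.t:A\to B}
  \and
  \inferrule*{\Gamma\vdash t:A\to B \\ \Gamma\vdash u:A}{\Gamma\vdash t\,u:B}
  \and
  \inferrule*{\Gamma,\lock\vdash t:A}{\Gamma\vdash\shut\,t:\Box A}
  \and
  \inferrule*{\Delta\vdash t:\Box A}{\Delta,\Xi\vdash\open\,t:A}
\end{mathpar}
\caption{The calculus for Intuitionistic S4}
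\label{fig:typing}
\end{figure}

Clouston does not print the annotation in $\lambda x^A.t$, but his proof takes the choice
of prefix at $\open$ to be the only way in which two derivations can diverge. The
annotation makes this convention explicit. Appendix~\ref{app:curry} proves the theorem
without it.

\subsection{Categorical Semantics}

A \emph{model}~\cite[Section 4.2]{Clouston} is a cartesian closed category $\Cat$ with an
adjunction of endofunctors $\Dia\dashv\Box$, whose counit we write $\varepsilon^m$, in
which $\Dia$ is a monad $(\Dia,\eta,\mu)$ that is \emph{idempotent}:
$\Dia\eta_X=\eta_{\Dia X}$. This is the same as asking that $\Box$ be an idempotent
comonad. We use idempotence through two standard facts.
\begin{description}
\item[(I1)] $\Dia^n\eta_X=\eta_{\Dia^nX}$ for all $n\geq 0$.
\item[(I2)] Every $f:X\to\Dia Y$ is $g\circ\eta$ for a unique $g:\Dia X\to\Dia Y$.
\end{description}
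The first is the definition, iterated. For the second, $g=\mu\circ\Dia f$ works by the
monad laws, and if $g\circ\eta=f$ then
$\mu\circ\Dia f=\mu\circ\Dia g\circ\eta_{\Dia X}=\mu\circ\eta\circ g=g$.

Types denote objects via the structure of $\Cat$. An entry $e$ denotes a functor $F_e$,
which is $-\times A$ for $x:A$ and $\Dia$ for a lock. The empty context denotes $1$, and
$\Gamma,e$ denotes $F_e\Gamma$; here and below we write types and contexts for their
denotations. The first projection $-\times A\to\mathit{Id}$ is written $\pi$.

If $\Delta$ is a prefix of $\Gamma$, the \emph{lock replacement} arrow
$l_\Gamma:\Gamma\to\Dia\Delta$ is defined by
\[
  l_\Delta\defeq\eta \qquad\qquad
  l_{\Gamma,x:A}\defeq l_\Gamma\circ\pi \qquad\qquad
  l_{\Gamma,\text{\faUnlock}}\defeq\mu\circ\Dia l_\Gamma
\]
For $a:\Delta\to B$ we abbreviate $\Dia a\circ l_\Gamma$ to
$\up{a}{\Gamma}:\Gamma\to\Dia B$. The naturality of $\eta$ and the monad laws give
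\begin{equation}\label{eq:up}
  \up{a}{\Delta}=\eta\circ a \qquad
  \up{a}{(\Gamma,x:A)}=(\up{a}{\Gamma})\circ\pi \qquad
  \bigl(\up{a}{(\Gamma,\lock)}\bigr)\circ\eta=\up{a}{\Gamma}
\end{equation}

A derivation $D$ of $\Gamma\vdash t:A$ denotes an arrow $\den{D}:\Gamma\to A$. Variables,
products and application have their usual meaning. Abstraction and $\shut$ are
transposition along $(-\times A)\dashv(A\to-)$ and $\Dia\dashv\Box$ respectively. If the
premise of $\open$ denotes $a:\Delta\to\Box A$, then its conclusion, in context $\Gamma$,
denotes $\varepsilon^m\circ(\up{a}{\Gamma})$.

\subsection{Subcontexts}\label{sec:sub}

Fix a context $W$. A \emph{subcontext} is a set of entries of $W$, listed in the order of
$W$. Locks at different positions of $W$ count as different entries. We write
$\Gamma\sqsubseteq\Delta$ if $\Delta$ arises from $\Gamma$ by \emph{removing variables and
adding locks}. This order is a lattice, in which
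\[
  \Gamma_1\vee\Gamma_2 \;=\;
  \{\text{variables in both }\Gamma_1,\Gamma_2\}\;\cup\;
  \{\text{locks in either}\}.
\]

A subcontext denotes a composite of functors applied to $1$, with one factor for each
entry $e$ of $W$: the factor is $F_e$ if $e$ is present and $\mathit{Id}$ if not. When
$\Gamma\sqsubseteq\Delta$, each factor of $\Gamma$ maps to the matching factor of $\Delta$
by an identity, by $\pi:-\times A\to\mathit{Id}$, or by $\eta:\mathit{Id}\to\Dia$. The
horizontal composite of these natural transformations, taken at $1$, is the
\emph{structural arrow} $\str{\Gamma}{\Delta}:\Gamma\to\Delta$. Each factor changes at
most once along a chain $\Gamma\sqsubseteq\Delta\sqsubseteq\Theta$, so the interchange law
gives
\[
  \str{\Delta}{\Theta}\circ\str{\Gamma}{\Delta}=\str{\Gamma}{\Theta}.
\]
We use this without comment. We also use the following instances of the definition, where
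the appended entry comes after all the others present:
\[
  \str{\Gamma,e}{\Delta,e}=F_e\str{\Gamma}{\Delta} \qquad
  \str{\Gamma,x:A}{\Gamma}=\pi \qquad
  \str{\Gamma}{\Gamma,\lock}=\eta
\]
Adding unused entries to $W$ changes none of these arrows.

\begin{definition}
Let $\Gamma_1,\Gamma_2$ be subcontexts of $W$. Arrows $a_1:\Gamma_1\to A$ and
$a_2:\Gamma_2\to A$ \emph{agree} if there is a \emph{witness}
$f:\Gamma_1\vee\Gamma_2\to A$ such that
$a_i=f\circ\str{\Gamma_i}{\Gamma_1\vee\Gamma_2}$ for $i=1,2$.
\end{definition}

Agreement is symmetric, and it is preserved by
\begin{description}
\item[(A1)] pairing, and postcomposition with a fixed arrow: do the same to the witnesses;
\item[(A2)] precomposing $a_1$ with a structural arrow $\str{\Gamma_0}{\Gamma_1}$:
precompose the witness with $\str{\Gamma_0\vee\Gamma_2}{\Gamma_1\vee\Gamma_2}$.
\end{description}

\subsection{Coherence}

\begin{lemma}\label{lem:up}
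For $i=1,2$ let $\Delta_i$ be a prefix of a subcontext $\Gamma_i$ of $W$. If the arrows
$a_i:\Delta_i\to B$ agree, then so do the arrows $\up{a_i}{\Gamma_i}:\Gamma_i\to\Dia B$.
\end{lemma}
\begin{proof}
The arrows $\up{a_i}{\Delta_i}=\eta\circ a_i$ agree by (A1). We now append the remaining
entries one at a time. By symmetry it suffices to assume that the
$b_i\defeq\up{a_i}{\Gamma_i}$ agree, with witness $f$, and to append an entry $e$ to
$\Gamma_1$. If $e$ is a variable we are done by~\eqref{eq:up} and (A2).

If $e$ is a lock, put $\Theta\defeq\Gamma_1\vee\Gamma_2$ and
$\Theta'\defeq(\Gamma_1,e)\vee\Gamma_2=\Theta\cup\{e\}$. The variables of $\Theta$ lie in
$\Gamma_1$, so only locks follow $e$ in $\Theta'$. Hence $\str{\Theta}{\Theta'}$ is either
the identity or has the form $\Dia^n\eta$, which is $\eta_\Theta$ by (I1). In either case,
by (I2), $f=g\circ\str{\Theta}{\Theta'}$ for some $g:\Theta'\to\Dia B$. Thus
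$g\circ\str{\Gamma_i}{\Theta'}=b_i$ for $i=1,2$. In particular
\[
  g\circ\str{\Gamma_1,e}{\Theta'}\circ\eta \;=\; b_1 \;=\;
  \bigl(\up{a_1}{(\Gamma_1,e)}\bigr)\circ\eta
\]
by~\eqref{eq:up}. Cancelling $\eta$ by (I2) shows that $g$ is the required witness.
\qed
\end{proof}

\begin{theorem}[Agreement]\label{thm:agree}
For $i=1,2$ let $\Gamma_i$ be a subcontext of $W$ and $D_i$ a derivation of
$\Gamma_i\vdash t:A_i$. Then $A_1=A_2$, and $\den{D_1}$ and $\den{D_2}$ agree.
\end{theorem}
\begin{proof}
By induction on $t$, for all $W$ at once. The types are equal because a variable has its
type in $W$, and in every other rule the term and the types of the premises determine the
type of the conclusion.

Variable $x$: we have $\Gamma_i=\Delta_i,x:A,\Xi_i$ with no locks in $\Xi_i$, and
$\den{D_i}=\pi_2\circ\str{\Gamma_i}{\Delta_i,x:A}$. By (A2) we may assume that both
$\Xi_i$ are empty. The structural arrows into the join are then
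$\str{\Delta_i}{\Delta_1\vee\Delta_2}\times A$, so $\pi_2$ is a witness.

Products and application: $\langle\rangle$ is witnessed by the arrow to $1$, and the other
cases follow by induction and (A1).

Abstraction and $\shut$: append the new entry $e$ to $W$, choosing it fresh if it is a
variable. The contexts $\Gamma_i,e$ of the premises have join $(\Gamma_1\vee\Gamma_2),e$.
By induction the premises denote $f\circ F_e\str{\Gamma_i}{\Gamma_1\vee\Gamma_2}$ for a
single $f$. Transposition is natural, so the transpose of $f$ is a witness.

$\open$: the contexts of the premises are prefixes of the $\Gamma_i$, and hence
subcontexts of $W$. The premises agree by induction, so the conclusions agree by
Lemma~\ref{lem:up} and (A1).
\qed
\end{proof}

\begin{theorem}[Coherence]\label{thm:coherence}
In every model, all derivations of $\Gamma\vdash t:A$ have the same denotation.
\end{theorem}
\begin{proof}
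Take $W=\Gamma_1=\Gamma_2=\Gamma$ in Theorem~\ref{thm:agree}. The structural arrows are
identities, so both denotations equal the witness.
\qed
\end{proof}

We may therefore write $\den{\Gamma\vdash t}$. Theorem~\ref{thm:agree} also shows that if
$\Gamma\sqsubseteq\Delta$ and $t$ is typable in both, then
\begin{equation}\label{eq:nat}
  \den{\Gamma\vdash t}=\den{\Delta\vdash t}\circ\str{\Gamma}{\Delta},
\end{equation}
since the join is $\Delta$. The two strengthening equations from which the original proof
starts~\cite[Lemma 4.4]{Clouston} are instances of~\eqref{eq:nat}.

\subsection{Left Adjoints}\label{sec:dia}

The calculus is extended with types $\Dia A$ in~\cite[Section 4.4]{Clouston} by the rules
\begin{mathpar}
  \inferrule*{\Delta\vdash t:A}{\Delta,\Xi\vdash\dia\,t:\Dia A}
  \and
  \inferrule*{\Gamma\vdash t:\Dia A \\ x:A,\lock\vdash u:B}{\Gamma\vdash\letd{x}{t}{u}:B}
\end{mathpar}
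If the premises for $t$ and $u$ denote $a$ and $b$, the conclusions denote
$\up{a}{(\Delta,\Xi)}$ and $b\circ a$ respectively, where $1\times A$ is identified
with $A$.

Theorems~\ref{thm:agree} and~\ref{thm:coherence} hold for this calculus too. The case of
$\dia$ is Lemma~\ref{lem:up}. For $\letd{x}{t}{u}$, induction on $t$ shows that both
derivations use the same $A$. Induction on $u$, with $W$ taken to be $x:A,\lock$, shows
that they use the same $B$ and the same arrow $b$. We conclude by (A1).


\section{Intuitionistic R}\label{sec:IR}

The calculus for Intuitionistic R~\cite[Section 5]{Clouston} has no side-condition on its
variable rule. Its $\open$ and $\dia$ rules pass from a premise in context $\Delta$ to a
conclusion in any context $\Delta,\lock,\Xi$, and the remaining rules are as above. A model
is a cartesian closed category with an adjunction $\Dia\dashv\Box$ and a natural
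transformation $r:\mathit{Id}\to\Box$ such that $\Box r_X=r_{\Box X}$.

Let $q:\Dia\to\mathit{Id}$ be the transpose of $r$, so that $h\circ q$ transposes to
$r\circ h$ for every $h$. Writing $\eta^m$ for the unit of the adjunction, transposing
twice sends $q_{\Dia X}$ to $\Box r\circ\eta^m$ and sends $\Dia q_X$ to
$r_{\Box\Dia X}\circ\eta^m$. Hence $q_{\Dia X}=\Dia q_X$.

Locks can now be discarded just as variables can. Repeating Section~\ref{sec:sub} with $q$
in place of $\eta$ gives structural arrows $\wk{\Gamma}{\Delta}:\Gamma\to\Delta$, closed
under composition, for all subcontexts $\Gamma\supseteq\Delta$. In context $\Gamma$, a
variable $x$ denotes $\pi_2\circ\wk{\Gamma}{\Delta,x:A}$, where $\Delta$ is the prefix
before $x$. If the premise of $\dia$ denotes $a:\Delta\to A$, and $L$ is the lock that
follows $\Delta$ in $\Gamma$, the conclusion denotes $\Dia a\circ\wk{\Gamma}{\Delta,L}$.
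For $\open$ we further compose with $\varepsilon^m$. The other rules are interpreted as
before. Since $W$ itself maps to every subcontext, no joins are needed.

\begin{theorem}[Coherence for R]
If $\Gamma$ is a subcontext of $W$ and $D$ derives $\Gamma\vdash t:A$, then $A$ and
$\den{D}\circ\wk{W}{\Gamma}$ depend only on $W$ and $t$. In particular all derivations of
a sequent have the same denotation.
\end{theorem}
\begin{proof}
By induction on $t$, the claim about types being as before. For a variable $x$ the arrow
is $\pi_2\circ\wk{W}{W',x:A}$, where $W'$ is the prefix of $W$ before $x$. For abstraction
and $\shut$ it is the transpose of the arrow for the premise, computed in $W,e$. For
products, application and $\mathsf{let\,dia}$ it is obtained from the arrows for the
premises by pairing and postcomposition.

For $\dia$, take $a$, $\Delta$ and $L$ as above. Let $M$ be the last lock of $W$, and $W'$
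the prefix of $W$ before $M$, so that $\Delta\subseteq W'$. We have
$\wk{W}{\Delta,L}=\wk{W}{\Delta,M}$: if $L\neq M$, these arrows are $\wk{W}{\Delta,L,M}$
followed by $q_{\Dia\Delta}$ and by $\Dia q_\Delta$ respectively. Therefore
\[
  \den{D}\circ\wk{W}{\Gamma}
  \;=\;\Dia a\circ\wk{W}{\Delta,M}
  \;=\;\Dia\bigl(a\circ\wk{W'}{\Delta}\bigr)\circ\wk{W}{W',M},
\]
and induction applies to $a\circ\wk{W'}{\Delta}$. For $\open$, compose with
$\varepsilon^m$.
\qed
\end{proof}


\section{Related and Further Work}\label{sec:related}

\textbf{\emph{The original proof.}} The calculi, their models and the coherence theorems
are due to Clouston~\cite{Clouston}, whose proof for S4 is the only earlier one known to
us. It strengthens away variables and locks by two inductions on derivations (his
Lemma~4.4), each resting on an induction on contexts (his Appendix~C.3). Two further
inductions on contexts relate strengthening to lock replacement (Lemmas~4.5--4.7), and a
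last induction compares the trees. Here there is one induction on contexts,
Lemma~\ref{lem:up}, and one on terms. The saving comes from the witness being an arbitrary
arrow. It need not be the denotation of anything, so we never have to construct a typing
derivation in a new context.

\textbf{\emph{Coherence for subtyping.}} Comparing two derivations through a common bound
is an established method for coercion semantics, used by Reynolds~\cite{Reynolds} and by
Breazu-Tannen et al.~\cite{Breazu}; see Biernacki and Polesiuk~\cite{Biernacki} for an
overview. There the bounds are taken among types. Our contribution is the choice of an
order on subcontexts, with variables and locks pointing in opposite directions, for which
Lemma~\ref{lem:up} holds. The use of normal forms in Appendix~\ref{app:curry} follows a
known argument for the simply typed lambda calculus, also recalled in~\cite{Biernacki}.

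\textbf{\emph{Other Fitch-style calculi.}} Several later systems avoid the ambiguity by a
change of syntax. Valliappan et al.~\cite{Valliappan} and Hu and Pientka~\cite{Hu} record
in the term how much context an elimination discards, which lets them dispense with
idempotence. Gratzer et al.~\cite{GSB} fix the context of the premise by deleting all
locks. Letting natural transformations act on locks in the middle of a context, as our
structural arrows do, is familiar from multimodal type theory~\cite{MTT}.

\textbf{\emph{Sums.}} For Intuitionistic K, Clouston also considers a $\mathsf{case}$ rule
that binds its variables in the middle of the context~\cite[Section 2.2]{Clouston}. His
coherence proof for S4 does not treat this rule, and neither does ours. Two derivations
could then order their variables differently, so that their contexts would not be
subcontexts of one $W$. It would be interesting to find the right notion of join for this
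setting.


\appendix

\section{Terms without Type Annotations}\label{app:curry}

If the annotations are erased from the calculus of Figure~\ref{fig:typing}, two derivations
may also give different types to a subterm, as in $(\lambda x.y)(\lambda z.z)$. This second
ambiguity is already present without modalities, and the proof in~\cite{Clouston} does not
address it. We remove it by passing to normal forms. Until the final theorem, terms are
annotated.

Typing is preserved by inserting a fresh variable anywhere in the context, and by replacing
a lock with any list of fresh entries. Both facts follow by induction on derivations. In
the variable rule no lock appears to the right of the variable, before or after the change.
At $\open$, the context of the premise either stops short of the change, and we keep the
premise, or contains it, and we use induction.

\begin{lemma}\label{lem:subst}
If $\Gamma,x:A,\Xi\vdash t:B$ and $\Gamma\vdash u:A$, then $\Gamma,\Xi\vdash t[u/x]:B$,
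with denotation $\den{\Gamma,x:A,\Xi\vdash t}\circ s$. Here $s$ is the result of applying
the functors of $\Xi$ to $\langle\id,\den{\Gamma\vdash u}\rangle$.
\end{lemma}
\begin{proof}
By induction on the derivation of $t$. If $t$ is $x$ then $\Xi$ has no locks, so $u$ is
typable in $\Gamma,\Xi$. By~\eqref{eq:nat} both arrows are
$\den{\Gamma\vdash u}\circ\str{\Gamma,\Xi}{\Gamma}$.

Suppose $t$ is another variable, or an $\open$ whose premise is typed in a prefix of
$\Gamma$. Then $x$ is not free in $t$, and the same rule types $t$ in $\Gamma,\Xi$. We
conclude by~\eqref{eq:nat} and $\str{\Gamma,x:A,\Xi}{\Gamma,\Xi}\circ s=\id$.

For any other $\open$, use induction and the naturality of $l$ in the object denoted by the
prefix, which holds because $l$ is built from $\eta$, $\pi$ and $\mu$. The remaining cases
follow by induction and the naturality of pairing and transposition.
\qed
\end{proof}

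\begin{lemma}\label{lem:beta}
The reductions $(\lambda x^A.t)\,u\mapsto t[u/x]$, $\pi_i\langle t_1,t_2\rangle\mapsto t_i$
and $\open\,\shut\,t\mapsto t$, applied to any subterm, preserve typing and denotation.
\end{lemma}
\begin{proof}
The semantics is compositional, so it suffices to treat the redex itself. Functions are
covered by Lemma~\ref{lem:subst}, and products are immediate. If
$\Gamma\vdash\open\,\shut\,t:A$, then $\Delta,\lock\vdash t:A$ for a prefix $\Delta$ of
$\Gamma$. Replacing this lock, we can type $t$ in both $\Gamma,\lock$ and $\Gamma$. By
Theorem~\ref{thm:coherence} we may compute the denotation of the redex using $\Gamma$
itself as the prefix. This gives $\den{\Gamma,\lock\vdash t}\circ\eta$, which is
$\den{\Gamma\vdash t}$ by~\eqref{eq:nat}.
\qed
\end{proof}

\begin{theorem}
All derivations of an unannotated sequent $\Gamma\vdash t:A$ have the same denotation.
\end{theorem}
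\begin{proof}
Two derivations yield annotated terms $t_1,t_2$ that erase to $t$, and we must show
$\den{\Gamma\vdash t_1}=\den{\Gamma\vdash t_2}$.

Delete locks, and translate $\Box B$ to $1\to B$, $\shut\,u$ to $\lambda z^1.u$ with $z$
fresh, and $\open\,u$ to $u\,\langle\rangle$. Each reduction step becomes a $\beta$-step of
the simply typed lambda calculus with products, which is strongly
normalising~\cite[Chapter 6]{Girard}. So we may contract corresponding redexes of $t_1$ and
$t_2$ until both are normal. By Lemma~\ref{lem:beta} their denotations are unchanged.

Call a term \emph{neutral} if it is a variable or an elimination. We claim that two normal
terms with the same erasure, typed in subcontexts of one $W$, are equal if they are neutral
or have the same type. The proof is by induction on the erasure, and variables are
immediate. The principal argument of a well-typed normal elimination is neutral, so it is
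the same in both terms, and has the same type by Theorem~\ref{thm:agree}. For an
application this also fixes the type of the other argument, to which induction then
applies. For an introduction, the common type fixes the annotation, if there is one, and
the types of the immediate subterms. We apply induction to these, extending $W$ as in
Theorem~\ref{thm:agree}.

The two normal forms are therefore equal, and Theorem~\ref{thm:coherence} completes the
proof.
\qed
\end{proof}

\end{document}
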